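\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\Sol}{\mathrm{Sol}}

\title{Distance-$r$ independent sets of unbounded radius\\ in minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a maximum-weight set of vertices pairwise at
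distance more than $r$, when $r$ and the edge lengths are part of the input. We
prove that on every class of graphs excluding a fixed minor, a
$(1-\eps)$-approximation can be computed in randomized time
$n^{(\eps^{-1}\log\log n)^{\Oh(1)}}$. Previous schemes took quasi-polynomial
time, already on planar graphs. Our running time drops to
$f(\eps)\cdot n^{\Oh(1)}$ when every ball of radius $r$ has at most
$2^{(\log n)^{0.99}}$ vertices. We also show that a best solution with at most
$k$ vertices can be found in time $n^{\Oh(\sqrt k)}$, which extends the optimal
bound known for planar graphs.
\end{abstract}

\section{Introduction}

\paragraph{Distance-$r$ independence}
A set of vertices is \emph{distance-$r$ independent} if any two of its members
are at distance more than $r$. For fixed $r$, finding a large such set in a
sparse graph is well understood. Pilipczuk and Siebertz~\cite{PS} showed that on
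nowhere dense classes the problem has an almost linear kernel, and that
distance-$2r$ independence and distance-$r$ domination are almost linearly
related. On classes excluding a minor, the vertex-weighted problem has a
polynomial-time approximation scheme (PTAS)~\cite{Baker,DL}. All these results
treat $r$ as a constant.

\paragraph{Unbounded radius}
Once $r$ is part of the input, nowhere denseness does not help. Subdividing
every edge of every $n$-vertex graph $n$ times gives a class of bounded
expansion, and turns independent sets into distance-$(n+1)$ independent sets of
original vertices.

Excluding a minor does help. The bound of~\cite{PS} on the VC-dimension of balls
is then uniform in $r$, as shown earlier by Bousquet and Thomass\'e~\cite{BT}.
Bousquet et al.~\cite{BCEJLMP} proved that packing and covering numbers of balls
then agree up to a factor independent of the radii. It is natural to ask whether
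the approximation schemes can be made independent of the radius as well.

\paragraph{Approximation schemes}
For unit weights they can: local search gives a PTAS on minor-free
graphs~\cite{FL21}. For general weights, Pilipczuk, van Leeuwen and
Wiese~\cite{PLW} gave a scheme on planar graphs with running time
$2^{\mathrm{poly}(1/\eps,\log n)}$. A quasi-polynomial scheme on minor-free
graphs follows from the recent work of Bonnet and Chang~\cite{BC}, combined with
the separator theorems of~\cite{Lee,KL}. The known faster schemes~\cite{FKS,FL22}
are bicriteria: they guarantee only distance $(1-\eps)r$.

\paragraph{Contribution: approximation}
We reduce the exponent of $n$ from polylogarithmic to a power of $\log\log n$,
without relaxing the distance. We work in a slightly more general setting. Let
$G$ be a graph with positive edge lengths. A \emph{ball} is a set
$B=\{z\in V(G)\colon \dist(c_B,z)\le r_B\}$, and different balls may have
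different radii. A \emph{packing} is a family of pairwise disjoint balls. The
\emph{ply} of a family is the largest number of its members sharing a vertex.
Throughout, $n\ge16$ bounds both $|V(G)|$ and the number of balls, and all
hidden constants depend only on the excluded minor.

\begin{restatable}{theorem}{approx}\label{thm:main}
For every $h$ there is a randomized algorithm with the following property. Given
a $K_h$-minor-free graph, a weighted family of balls of ply $\omega$, and
$\eps\in(0,\frac12]$, it returns a packing whose expected weight is at least
$1-\eps$ times the optimum, in time
\[ n^{\Oh(1)}\cdot(2\omega)^{(\eps^{-1}\log\log n)^{\Oh(1)}}. \]
\end{restatable}

\begin{corollary}\label{cor:main}
On $K_h$-minor-free graphs, with $r$ and the edge lengths on input,
\textsc{Maximum Weight Distance-$r$ Independent Set} has a randomized
approximation scheme running in time $n^{(\eps^{-1}\log\log n)^{\Oh(1)}}$. If
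every ball of radius $r$ has at most $2^{(\log n)^{0.99}}$ vertices, the running
time is $f(\eps)\cdot n^{\Oh(1)}$ for some function $f$.
\end{corollary}

We do not obtain a PTAS for all inputs. The bound $f(\eps)\cdot n^{\Oh(1)}$
cannot hold for all inputs unless $\mathsf{FPT}=\mathsf{W}[1]$, because the
problem is $\mathsf{W}[1]$-hard on planar graphs when parameterized by the
solution size~\cite{MP}.

\paragraph{Contribution: exact algorithm}
Marx and Pilipczuk~\cite{MP} solved the parameterized problem on planar graphs
in time $n^{\Oh(\sqrt k)}$, which is optimal under the Exponential Time
Hypothesis. Their algorithm uses closed curves in Voronoi diagrams. We obtain
the same bound without any embedding.

\begin{restatable}{theorem}{exact}\label{thm:exact}
For every $h$ there is a randomized algorithm that, given a $K_h$-minor-free
graph, a weighted family of balls and an integer $k\ge1$, finds with high
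probability a heaviest packing of at most $k$ balls in time $n^{\Oh(\sqrt k)}$.
\end{restatable}

\paragraph{Techniques}
The schemes of~\cite{AHW,PLW} guess a separator that is cheap for the optimum,
and recurse to depth $\log n$. Like Chuzhoy and Ene~\cite{CE}, who treated
unweighted rectangles, we shorten the part of the recursion that needs guessing.

We sort the balls by weight into \emph{windows} separated by gaps. Without any
guessing, we cut the balls below each window into \emph{cells}, each worth far
less than a single ball of that window. A packing then has only
polylogarithmically many balls of the top window of a cell, so guessing is
needed only to depth about $\log\log n$.

Two difficulties remain. First, the lighter balls may far outweigh the current
window, so the guessed separators must leave them almost intact, although one
cell may be crossed by many heavy balls. Second, the guesses must be forgotten
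before the next window. Both are resolved by the fact that few disjoint
connected sets can each be adjacent to $h$ balls of a packing. It implies that a
small sample of the optimum cuts the cells into \emph{fragments}, almost all of
which meet little of the optimum and can be kept whole. It also implies that
almost every fragment is determined by fewer than $h$ guessed balls, so a table
of polynomial size passes information between windows.

\paragraph{Organization}
Section~\ref{sec:prelims} collects basic facts, and Section~\ref{sec:sep} proves
the separator lemma we need. The cells are constructed in
Section~\ref{sec:cells}. Theorems~\ref{thm:main} and~\ref{thm:exact} are proved
in Sections~\ref{sec:scheme} and~\ref{sec:exact}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Conventions}
Fix $h\ge4$ and a $K_h$-minor-free graph $G$. We may assume that $G$ is
connected, by joining its components with very long bridges. By a theorem of
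Mader~\cite{Mader}, there is a constant $d\ge1$ such that every $s$-vertex minor
of $G$ has at most $ds$ edges. The input family of balls is $\cB$, its weights
$w$ are positive rationals, and $\OPT$ is the maximum weight of a packing.
Logarithms are binary. We suppress polynomial factors in the bit size of the
input.

A vertex set is \emph{connected} if it is nonempty and induces a connected
subgraph. Every ball is connected. Two disjoint sets are \emph{adjacent} if an
edge of $G$ joins them. The \emph{components} of a family of sets are the
components of its intersection graph.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Subdivide the edges at all points at distance exactly $r/2$ from some original
vertex. This adds polynomially many vertices and creates no $K_h$ minor. Now two
original vertices are at distance at most $r$ if and only if their balls of
radius $r/2$ intersect. The ply of these balls is at most the size of the
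largest ball of radius $r$ in the original graph. Apply Theorem~\ref{thm:main}.
For the last assertion, note that
$(\log n)^{0.99}(\eps^{-1}\log\log n)^{\Oh(1)}\le\log n+g(\eps)$ for some
function $g$.
\end{proof}

\paragraph{Sparsity of balls}
For nonnegative weights $\lambda$ on a family of sets, the \emph{depth} of a
vertex is the total weight of the sets containing it. We write
\[ m(\lambda)=\sum_{A\cap A'\ne\emptyset}\lambda(A)\lambda(A'), \]
where the sum is over ordered pairs and includes $A=A'$. The next lemma is a
weighted form of an argument from~\cite{BCEJLMP}, which uses the sampling
technique of Clarkson and Shor~\cite{CS}. It is the only property of balls,
besides connectivity, that we use.

\begin{lemma}\label{lem:sparse}
Let $\sigma=16d+2$. If $\lambda$ is a weighting of $\cB$ in which all depths are
at most $D$, then $m(\lambda)\le\sigma D\lambda(\cB)$.
\end{lemma}
\begin{proof}
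Pairs in which one ball contains the center of the other contribute at most
$2D\lambda(\cB)$. To count the other pairs, put $f_B(z)=\dist(c_B,z)-r_B$. Say
that $B$ \emph{beats} $B'$ at $z$ if $f_B(z)<f_{B'}(z)$, with ties broken by a
fixed order on $\cB$. If $B$ beats $B'$ at $z$, then it does so along every
shortest path from $c_B$ to $z$. Hence, in any subfamily, the set of vertices at
which a given ball beats all others is empty or connected. These sets are
pairwise disjoint, so their adjacency graph is a minor of $G$.

Let $B,B'$ intersect, with neither containing the center of the other. Each
beats the other at its own center. So a path from $c_B$ to $c_{B'}$ inside
$B\cup B'$ has an edge $zz'$ such that $B$ wins at $z$ and $B'$ wins at $z'$.
Then $z\in B$ and $z'\in B'$.

Sample every ball independently with probability $p_B=\lambda(B)/(4D)$. With
probability at least $p_Bp_{B'}/2$, both $B$ and $B'$ are sampled and no other
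sampled ball contains $z$ or $z'$. In that case $BB'$ is an edge of the minor
defined by the sample. Summing over the unordered pairs under consideration
gives $\sum p_Bp_{B'}/2\le d\sum_Bp_B$. Thus the ordered pairs contribute at
most $16dD\lambda(\cB)$.
\end{proof}

\paragraph{Fractional packings}
For $\cA\subseteq\cB$, let $\lp(\cA)$ be the maximum of
$\sum_{B\in\cA}x(B)w(B)$ over nonnegative weightings $x$ with all depths at most
$1$. By duality, it is also the minimum of $y(V(G))$ over nonnegative vertex
weightings with $y(B)\ge w(B)$ for all $B\in\cA$. The function $\lp$ is
monotone, bounds the weight of every packing, and is additive over families with
disjoint unions. We round it as in~\cite{CH}.

\begin{lemma}\label{lem:lp}
We have $\lp(\cB)\le4\sigma\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $x$ be optimal. By Lemma~\ref{lem:sparse}, every nonempty subfamily of the
support of $x$ contains a ball that meets members of total $x$-weight at most
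$\sigma$. So the support can be ordered so that the later neighbors of each ball
have $x$-weight at most $\sigma$. Sample each ball with probability
$x(B)/(2\sigma)$, and keep it if no later neighbor is sampled. The kept balls
form a packing, and $B$ is kept with probability at least $x(B)/(4\sigma)$.
\end{proof}

\paragraph{Sets with many neighbors}
The following count is standard.

\begin{lemma}\label{lem:few}
Let $Z$ be a packing, and let $\cF$ be a family of pairwise disjoint connected
sets avoiding $\bigcup Z$. At most $d|Z|$ members of $\cF$ are adjacent to $h$
or more balls of $Z$.
\end{lemma}
\begin{proof}
Start with the edgeless graph on $Z$ and process these members one by one, using
each to create one new edge between two of its neighbors. The current graph is
always a minor of $G$. So it has no $K_h$, and a new edge is always available.
At the end it has at most $d|Z|$ edges.
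\end{proof}

\paragraph{Reweighting}
We use iterative reweighting, as in~\cite{BG}, to turn a guarantee on average
into a guarantee for each ball.

\begin{lemma}\label{lem:mwu}
Let $\cA\subseteq\cB$ be nonempty and $\delta\in(0,1)$. Suppose that, for any
probability distribution $\lambda$ on $\cA$, a randomized procedure returns an
outcome that includes a family $\cX\subseteq\cA$ with
$\Exp\,\lambda(\cX)\le\delta$. Then one can make
$t=\lceil\delta^{-1}\log n\rceil$ calls such that, for the outcome of a
uniformly random call, $\Pr[B\in\cX]\le3\delta$ for every $B\in\cA$.
\end{lemma}
\begin{proof}
Start with unit weights. In call $i$, let $\lambda_i$ be the normalized weights,
and then double the weights on the returned family $\cX_i$. The final total
weight is at most $n\prod_i(1+\lambda_i(\cX_i))$. So each ball lies in at most
$\log n+2\sum_i\lambda_i(\cX_i)$ of the families $\cX_i$, which is at most
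$3\delta t$ in expectation.
\end{proof}

Any bound on the expected cost of the rest of the outcome that holds for every
$\lambda$ also holds for the random call.

\section{Separators}\label{sec:sep}

We need a separator theorem in which cost and balance are measured differently,
and whose logarithmic loss depends only on the support of the balance measure.
The proof follows the flow arguments of~\cite{Mat,Lee,KL}, with the rounding
of~\cite{CKR}. Put $\beta=1/(10h^2)$ and $\theta=1-\beta$.

\begin{lemma}\label{lem:sep}
Let $\cA$ be an indexed family of connected sets with nonnegative weights
$\lambda$. Let $\mu$ be a probability measure on $V(G)$ whose support has at
most $s$ vertices. In polynomial time one can compute a random family
$\cX\subseteq\cA$ such that
\[ \Exp\,\lambda(\cX)=\Oh\big(\log(2s)\sqrt{m(\lambda)}\big), \]
and the union of every component of $\cA\setminus\cX$ has measure at most
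$\theta$.
\end{lemma}
\begin{proof}
Put the sets of weight zero into $\cX$ and disregard them. We may assume that
some set remains. Let $T$ be the support of $\mu$. A \emph{chain} from $u$ to
$v$ is a nonempty sequence of distinct sets of $\cA$ in which consecutive sets
intersect, the first contains $u$, and the last contains $v$. For lengths
$x\colon\cA\to\mathbb{R}_{\ge0}$, let $d_x(u,v)$ be the least total length of
such a chain, or $\infty$ if there is none. Consider the program
\[
\text{minimize }\sum_{A\in\cA}\lambda(A)x(A)\quad\text{subject to}\quad
\sum_{t\in T}\mu(t)\min(1,d_x(z,t))\ge2\beta\quad\text{for all }z\in V(G).
\]
This is a linear program with a shortest-path separation oracle, and $x\equiv1$
is feasible. Let $\kappa$ be its optimum.

\begin{claim}
We have $\kappa\le\kappa_0$, where $\kappa_0=2h^2\sqrt{m(\lambda)}$.
\end{claim}
\begin{proof}
Suppose not. A \emph{star} consists of a vertex $z$, a set $T'\subseteq T$, and
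a chain from $z$ to each $t\in T'$. Its \emph{load} $q(A)$ is the measure of
those $t\in T'$ whose chain uses $A$. Every $x\ge0$ of cost at most $\kappa_0$
is infeasible. Taking a violated constraint, and shortest chains to the vertices
at distance less than $1$, we get a star with
\[ \mu(T\setminus T')+\sum_Ax(A)q(A)\le2\beta. \]
By the minimax theorem, one random star satisfies this in expectation for all
such $x$. Hence $\Exp\,\mu(T\setminus T')\le2\beta$ and
$\Exp\,q(A)\le2\beta\lambda(A)/\kappa_0$ for all $A$.

Draw independently from $\mu$ a vertex $a_i$ for each $i\in[h]$, and a vertex
$b_e$ for each two-element set $e\subseteq[h]$. For each pair $(i,e)$ with
$i\in e$, draw an independent star. If it reaches both $a_i$ and $b_e$, let
$P_{i,e}$ be the union of the sets on the two chains. This is a connected set
containing $a_i$ and $b_e$. Otherwise let $P_{i,e}=\emptyset$.

Some $P_{i,e}$ is empty with probability at most $4\beta h^2=0.4$. A given set
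$A$ is used in $P_{i,e}$ with probability at most $\lambda(A)/\kappa_0$. If
$i\ne j$ and $e\ne f$, then $P_{i,e}$ and $P_{j,f}$ are independent, so they
intersect with probability at most $m(\lambda)/\kappa_0^2=1/(4h^4)$. There are
fewer than $h^4$ such pairs. Thus in some outcome no $P_{i,e}$ is empty and all
these pairs are disjoint.

Let $e=\{i,j\}$ with $i<j$. We have $a_i\notin P_{j,e}$, because
$a_i\in P_{i,f}$ for some $f\ne e$. Replace $P_{i,e}$ by a path inside it that
starts at $a_i$ and stops just before first entering $P_{j,e}$. After doing this
for every $e$, the sets $\bigcup_{e\ni i}P_{i,e}$ for $i\in[h]$ are connected,
pairwise disjoint and pairwise adjacent. They form a $K_h$ minor, a
contradiction.
\end{proof}

Let $x$ be optimal. Choose $R\in[\beta/2,\beta]$ uniformly, and order $T$
uniformly at random. Label each vertex $v$ by the first $t\in T$ with
$d_x(t,v)\le R$, or by $\bot$ if there is none. Let $\cX$ contain the sets with
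$x(A)\ge\beta/2$ and the sets carrying more than one label.

Fix $A$, and list $T$ as $t_1,t_2,\ldots$ by increasing value of
$d_x(t,A)=\min_{v\in A}d_x(t,v)$. If $A$ carries two labels, then for some $i$
we have $d_x(t_i,A)\le R<d_x(t_i,A)+x(A)$, and $t_i$ precedes
$t_1,\ldots,t_{i-1}$ in the random order. This has probability at most
$2x(A)/(\beta i)$. Therefore $\Exp\,\lambda(\cX)=\Oh(\kappa\log(2s))$.

The union of a component of $\cA\setminus\cX$ carries a single label. If the
label is $\bot$, the union avoids $T$, since any $t\in T$ in a surviving set has
$d_x(t,t)<R$. If the label is $t$, the union lies within distance $\beta$ of
$t$. By the constraint for $z=t$, its measure is at most $1-\beta$.
\end{proof}

\section{Windows and cells}\label{sec:cells}

We first show that, with polylogarithmic slack, balls can be cut into small
components without guessing anything about the solution.

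\begin{lemma}\label{lem:cells}
Let $\cA\subseteq\cB$ consist of balls of weight at most $b$, and let
$\tau\in(0,1)$. In time polynomial in $n$ and $1/\tau$ one can compute a random
family $\cA'\subseteq\cA$ such that, for some $M=\Oh(\tau^{-3}\log^5n)$:
\begin{itemize}
\item every component $\cK$ of $\cA'$ has $\lp(\cK)\le Mb$; and
\item every packing $I\subseteq\cA$ satisfies
$\Exp\,w(I\setminus\cA')\le\tau\cdot\lp(\cA)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta=c\tau/\log n$, $D=c\delta^2/\log^2n$ and $M=1/(\delta D)$, where
$c>0$ is a small constant. We work in rounds. In each round, every component
$\cK$ with $\lp(\cK)>Mb$ is split as follows.

Let $y$ be an optimal dual solution for $\cK$, and let $\lambda$ be a
distribution on $\cK$. While some vertex has depth more than $D$, call it a
\emph{hub} and delete the balls containing it. This creates at most $1/D$ hubs.
By Lemma~\ref{lem:sparse}, the remaining balls have $m(\lambda)\le\sigma D$.
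Apply Lemma~\ref{lem:sep} to them with $\mu$ proportional to $y$, and delete the
resulting family $\cX$. For small $c$ we have $\Exp\,\lambda(\cX)\le\delta$.
Every new component $\cK'$ satisfies
$\lp(\cK')\le y(\bigcup\cK')\le\theta\cdot\lp(\cK)$.

We run this procedure through Lemma~\ref{lem:mwu} and apply the chosen outcome.
A packing has at most one ball through each hub. So the expected weight that $I$
loses in $\cK$ is at most
\[ 3\delta\cdot\lp(\cK)+b/D\le4\delta\cdot\lp(\cK). \]
By additivity, a round loses at most $4\delta\cdot\lp(\cA)$ in expectation.
Since $\lp(\cA)\le nb$, there are $\Oh(\log n)$ rounds. For small $c$ the total
expected loss is at most $\tau\cdot\lp(\cA)$.
\end{proof}

\paragraph{Windows}
Put $\Lambda=\eps^{-1}\log(n/\eps)$ and $q=\lceil1/\eps\rceil$. Let
$\rho\ge\Lambda$ be a parameter, to be fixed in Section~\ref{sec:scheme}. Scale
the weights so that the largest is $1$, and discard the balls of weight at most
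$\eps/n$. This loses at most $\eps\OPT$.

Split the weights into the ranges $(\rho^{-t-1},\rho^{-t}]$ for $t\ge0$. Discard
the ranges whose index $t$ lies in a uniformly random residue class modulo $q$.
This loses at most $\eps\OPT$ in expectation. The maximal runs of remaining
ranges are the \emph{windows} $(a_j,b_j]$, numbered $j=1,\ldots,J$ from heavy to
light. We have
\begin{equation}\label{eq:windows}
J\le\Lambda,\qquad b_j\le\rho^qa_j,\qquad a_j=\rho\,b_{j+1},
\end{equation}
where the last equality defines $b_{J+1}$ when $j=J$.

\paragraph{Cells}
For $j=1,\ldots,J$, apply Lemma~\ref{lem:cells} to the surviving balls of
windows $j,\ldots,J$, with $b=b_j$ and $\tau=\eps/(4\sigma\Lambda)$, and discard
the balls it removes. By Lemma~\ref{lem:lp}, this loses at most $\eps\OPT$ in
expectation in total. The number $M=\Lambda^{\Oh(1)}$ does not depend on $\rho$.

From now on $\cB$ denotes the family of surviving balls. Its optimum is, in
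expectation, at least $1-3\eps$ times the original one. Let $\cB_j$ consist of
its balls in windows $j,\ldots,J$. For a vertex set $F$, put
\[ \lp_j(F)=\lp(\{B\in\cB_j\colon B\subseteq F\}). \]
A \emph{$j$-cell} is the union of a component of $\cB_j$. The $j$-cells are
connected and pairwise disjoint, and each $(j+1)$-cell lies in a $j$-cell. Every
$j$-cell $\Omega$ satisfies
\begin{equation}\label{eq:cell}
\lp_j(\Omega)\le Mb_j.
\end{equation}

\section{The approximation scheme}\label{sec:scheme}

This section proves our main result, restated here.

\approx*

It suffices to find, in the surviving family $\cB$, a packing of expected weight
at least $1-2\eps$ times its optimum, and then to rescale $\eps$.

\paragraph{Parameters}
With a small constant $c_0>0$, fixed in Lemma~\ref{lem:split}, put
\begin{gather*}
\ell=(q+1)\log\rho,\qquad
\Delta=1+\Big\lfloor\frac{\ell}{\log(1/\theta)}\Big\rfloor,\qquad
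\delta=\frac{\eps}{8\Delta},\qquad D=\frac{c_0\delta^3}{\ell^2},\qquad
\gamma=\delta D,\\
\eta=\frac{\eps}{8\sigma\Delta\Lambda},\qquad
K=\Big\lceil\frac2\gamma\ln\frac{2^{h+3}}{\eta\gamma}\Big\rceil.
\end{gather*}
As $\ell\ge1/\eps$ and $\ell\ge\log\Lambda$, the numbers $\Delta$, $1/\delta$,
$1/D$, $1/\gamma$ and $K$ are all $\ell^{\Oh(1)}$. We require
\begin{equation}\label{eq:rho}
\rho\ge\frac{8d\Delta KM}{\eta\gamma}.
\end{equation}
The right-hand side is $(\Lambda\ell)^{\Oh(1)}$, with a constant independent of
$\rho$, and $\ell\le2\Lambda\log\rho$. So \eqref{eq:rho} holds for
$\rho=\Lambda^C$ with a large constant $C$. With this choice,
\[ \ell=\Oh(\eps^{-1}\log\Lambda)=(\eps^{-1}\log\log n)^{\Oh(1)}. \]

\paragraph{Regions}
A \emph{$j$-region} is the vertex set of a component of $G[\Omega]-\bigcup Z$,
where $\Omega$ is a $j$-cell and $Z\subseteq\cB$ has fewer than $h$ balls. We
say that $Z$ \emph{defines} the region. For each $j$ there are $n^{\Oh(1)}$
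regions. For $j=J,\ldots,1$ and every $j$-region $F$, we compute a packing
$\Sol_j(F)$ of balls of $\cB_j$ contained in $F$. Every $1$-cell is a
$1$-region, and the output is the union of their packings.

\paragraph{Pieces}
Fix $j$. Call the balls of window $j$ \emph{heavy} and the balls of $\cB_{j+1}$
\emph{light}. A \emph{piece} is a pair $\Pi=(\cH,\cF)$. Here $\cH$ is a family
of heavy balls, and $\cF$ is a family of pairwise disjoint connected sets,
called \emph{fragments}, each contained in a $(j+1)$-cell. The \emph{balls of
$\Pi$} are the members of $\cH$ and the light balls contained in a fragment. We
write $\lp(\Pi)$ for the value of $\lp$ on them. The \emph{value} of a fragment
$F'$ is $\lp_{j+1}(F')$. By \eqref{eq:windows} and \eqref{eq:cell},
\begin{equation}\label{eq:tiny}
\lp_{j+1}(F')\le\frac M\rho\,a_j\le\frac M\rho\,\lp(\Pi)
\qquad\text{whenever }\cH\ne\emptyset.
\end{equation}

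For a packing $S$ of heavy balls, the piece $\Pi\ominus S$ is obtained by
deleting from $\cH$ the balls that meet $\bigcup S$, and replacing each fragment
$F'$ by the components of $G[F']-\bigcup S$. Its balls are exactly the balls of
$\Pi$ that avoid $\bigcup S$. The \emph{components} of a piece are the pieces
formed by the components of $\cH\cup\cF$.

Given a packing $I$ of heavy balls and a number $W\ge w(I)$, we call a fragment
\emph{overloaded} if the balls of $I$ meeting it have total weight more than
$\gamma W$. The first key lemma says that a few balls of $I$ remove almost all
overload.

\begin{lemma}\label{lem:sample}
Let $\Pi=(\cH,\cF)$ be a piece with $\cH\ne\emptyset$, let $I\subseteq\cH$ be a
packing, and let $W=w(I)$. There is $S\subseteq I$ with $|S|\le4K$ such that the
overloaded fragments of $\Pi\ominus S$ have total value at most
$\eta\gamma\cdot\lp(\Pi)$.
\end{lemma}
\begin{proof}
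We may assume $I\neq\emptyset$. Put each $B\in I$ into $S$ independently with
probability $p_B=\min(1,Kw(B)/W)$. Call a fragment of $\Pi\ominus S$ \emph{bad}
if it is overloaded and adjacent to fewer than $h$ balls of $S$.

Fix a vertex $z$ in a fragment $F'$ of $\Pi$, and run a graph search from $z$ in
$G[F']$. Whenever the search reaches a vertex in a ball of $I$ not seen before,
reveal whether that ball is in $S$. The search does not continue from vertices
of $\bigcup S$. Let $X$ be the number of revealed balls that are in $S$, and let
$Y$ be the sum of $p_B$ over all revealed balls. Revealing $B$ multiplies
$2^{-X}e^{Y/2}$ by a factor of conditional expectation
$(1-p_B/2)e^{p_B/2}\le1$. Hence $\Exp[2^{-X}e^{Y/2}]\le1$.

Suppose that $z$ lies in a bad fragment. The search explores exactly this
fragment, and each revealed ball of $S$ is adjacent to it. So $X<h$. Every ball
of $I$ meeting the fragment is revealed and is not in $S$, so it has
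$p_B=Kw(B)/W$. So $Y\ge\gamma K$. By Markov's inequality, $z$ lies in a bad
fragment with probability at most $2^he^{-\gamma K/2}\le\eta\gamma/8$.

Let $y$ be an optimal dual solution for the balls of $\Pi$. The value of a
fragment is at most its $y$-weight. Thus the bad fragments have expected total
value at most $\eta\gamma\cdot\lp(\Pi)/8$. Also $\Exp|S|\le K$. So in some
outcome $|S|\le4K$ and the bad fragments have total value at most
$\eta\gamma\cdot\lp(\Pi)/2$.

By Lemma~\ref{lem:few}, at most $4dK$ fragments are overloaded but not bad. By
\eqref{eq:tiny} and \eqref{eq:rho}, their total value is at most
$\eta\gamma\cdot\lp(\Pi)/2$.
\end{proof}

The second key lemma splits a piece without cutting any fragment. The relative
loss $\delta$ on heavy balls is much larger than the relative loss $\eta$ on
fragments, and the number of hubs does not depend on $\eta$.

\begin{lemma}\label{lem:split}
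Let $(\cH,\cF)$ be a piece and let $A>0$. Let $P$ be a nonempty set of at most
$2^\ell$ vertices that meets every ball of $\cH$. In time polynomial in $n$ and
$\ell$, one can compute random families $\cH'\subseteq\cH$ and
$\cF'\subseteq\cF$ and a random set of at most $1/D$ vertices, called hubs, with
the following properties.
\begin{enumerate}
\item In each component of $(\cH',\cF')$, the heavy balls cover at most
$\theta|P|$ vertices of $P$.
\item The fragments in $\cF\setminus\cF'$ have total value at most $\eta A$.
\item Let $I\subseteq\cH$ be a packing and let $W\ge w(I)$. If the overloaded
fragments of $\cF$ have total value at most $\eta\gamma A$, then the balls of
$I\setminus\cH'$ that contain no hub have expected weight at most $8\delta W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\cH\ne\emptyset$. We describe a procedure for a given
distribution $\lambda$ on $\cH$, to be run through Lemma~\ref{lem:mwu}. Below,
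\emph{mass} means the $\lambda$-weight of the balls not yet deleted.

\smallskip\noindent\emph{Step 1.}
While some vertex lies in balls of mass more than $D$, make it a hub and delete
these balls. This creates at most $1/D$ hubs.

\smallskip\noindent\emph{Step 2.}
Call a fragment \emph{crowded} if it meets balls of mass more than $D$. While
the crowded fragments have total value more than $\eta A$, pick one with
probability proportional to its value, and delete all heavy balls that meet it.
When this stops, let $\cF'$ consist of the fragments that are not crowded. This
gives property~2.

There are at most $1/D$ iterations. Under the assumption of property~3, each
iteration picks an overloaded fragment with probability at most $\gamma$. So it
deletes balls of $I$ of expected weight at most $2\gamma W$. The expected total
for this step is at most $2\gamma W/D=2\delta W$, whatever $\lambda$ is.

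\smallskip\noindent\emph{Step 3.}
Let $D'=\sigma D/\delta$. Let $\cX_1$ consist of the remaining balls that meet
balls of mass more than $D'$, counting themselves. By Lemma~\ref{lem:sparse},
$\lambda(\cX_1)\le\sigma D/D'=\delta$. Delete $\cX_1$, and let $\cH_1$ be the
family of balls that remain.

\smallskip\noindent\emph{Step 4.}
For $B\in\cH_1$, let $B^+$ be the union of $B$ and all fragments of $\cF'$ that
meet $B$. This set is connected. Give it the weight $\lambda^+(B^+)=\lambda(B)$.

\begin{claim}
We have $m(\lambda^+)=\Oh(D/\delta)$.
\end{claim}
\begin{proof}
Fragments are pairwise disjoint. So if $B_1^+$ meets $B_2^+$, then $B_1$ meets
$B_2$ or some fragment of $\cF'$ meets both. Pairs of intersecting balls
contribute at most $\sigma D$. For each other pair, fix a fragment of $\cF'$
meeting both balls.

Sample each $B\in\cH_1$ independently with probability
$p_B=\lambda(B)/(6D')$. Say that a pair \emph{succeeds} if both its balls are
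sampled, and no other sampled ball meets either of them or their fragment. Each
of these three sets meets mass at most $D'$. So the pair succeeds with
probability at least $p_{B_1}p_{B_2}/2$.

The balls in successful pairs are pairwise disjoint. Different successful pairs
have different fragments. Each such fragment contains a path between its two
balls whose interior avoids all sampled balls. Hence the successful pairs are
the edges of a minor of $G$ on a subset of the sample. Summing over unordered
pairs, $\sum p_{B_1}p_{B_2}/2\le d/(6D')$. So the ordered pairs contribute at
most $24dD'$.
\end{proof}

Apply Lemma~\ref{lem:sep} to the sets $B^+$, with $\mu$ uniform on $P$. Let
$\cX_2$ be the corresponding family of balls, and put
$\cH'=\cH_1\setminus\cX_2$. We have
$\Exp\,\lambda(\cX_2)=\Oh(\ell\sqrt{D/\delta})$, which is at most $\delta$ if
$c_0$ is small enough. If heavy balls lie in one component of $(\cH',\cF')$,
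then so do their sets $B^+$ among the sets that survive. This gives property~1.

\smallskip
Finally, apply Lemma~\ref{lem:mwu} with $\cX=\cX_1\cup\cX_2$, whose expected
$\lambda$-weight is at most $2\delta$. In the chosen outcome, each ball is in
$\cX$ with probability at most $6\delta$. Together with the bound for Step~2,
this gives property~3.
\end{proof}

\paragraph{The algorithm}
The recursive procedure $\textsc{Solve}(\Pi,P)$ takes a piece $\Pi=(\cH,\cF)$
and a set $P$ that meets every ball of $\cH$. It returns a packing of balls of
$\Pi$.

If $\cH=\emptyset$, it returns the union of $\Sol_{j+1}(F')$ over those
fragments $F'$ that are $(j+1)$-regions. Otherwise it proceeds as follows.
\begin{enumerate}
\item For every packing $S\subseteq\cH$ with $|S|\le4K$, apply
Lemma~\ref{lem:split} to $\Pi\ominus S$, $P$ and $A=\lp(\Pi)$. This gives a
piece $\Pi'$ and a set of hubs.
\item For every packing $S'$ of heavy balls of $\Pi\ominus S$, each of which
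contains a hub, call \textsc{Solve} on every component of $\Pi'\ominus S'$. In
each call, restrict $P$ to the vertices covered by the heavy balls of that
component. The results, together with $S\cup S'$, form a packing.
\item Return the heaviest packing found.
\end{enumerate}

Let $F$ be a $j$-region. Let $\cH$ consist of the heavy balls contained in $F$.
Let $\cF$ consist of the components of $G[\Omega'\cap F]$ over all $(j+1)$-cells
$\Omega'$. The balls of this piece are exactly the balls of $\cB_j$ contained in
$F$. Dividing an optimal dual solution by $a_j$ gives a fractional hitting set
of $\cH$ of weight at most $M\rho^q$. So the greedy algorithm finds a hitting
set $P$ of size at most
\[ (1+\ln n)M\rho^q\le\rho^{q+1}=2^\ell, \]
where the inequality uses \eqref{eq:rho}. We let $\Sol_j(F)$ be the result of
$\textsc{Solve}((\cH,\cF),P)$.

\paragraph{Running time}
Each recursive step shrinks $P$ by a factor $\theta$. So calls with
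$\cH\ne\emptyset$ occur only at depths $0,\ldots,\Delta-1$. Every heavy ball
meets $P$, so $|\cH|\le\omega2^\ell$. Since $|S'|\le1/D$, a call tries at most
$g=(\omega2^\ell+1)^{4K+1/D}$ pairs $(S,S')$. For each pair it recurses on
vertex-disjoint pieces, so there are at most $ng^i$ calls at depth $i$. The
total running time is
\[ (n\Lambda)^{\Oh(1)}g^{\Delta}=n^{\Oh(1)}(2\omega)^{\ell^{\Oh(1)}}, \]
as claimed.

\paragraph{Approximation guarantee}
Fix an optimal packing $I^*\subseteq\cB$. Let $I^*_j(F)$ consist of the balls of
$I^*\cap\cB_j$ contained in $F$.

\begin{lemma}\label{lem:induction}
If a $j$-region $F$ is defined by a subset of $I^*$, then
\[
\Exp\,w(\Sol_j(F))\ge(1-\eps)\,w(I^*_j(F))-2\eta\Delta(J-j+1)\,\lp_j(F).
\]
\end{lemma}
\begin{proof}
We use downward induction on $j$. There are no $(J+1)$-regions, so the statement
is vacuous for $j=J+1$. Let $Z_0\subseteq I^*$ define $F$.

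We follow one choice of $(S,S')$ in each call. In a call on $\Pi=(\cH,\cF)$ with
$\cH\ne\emptyset$, let $I=I^*\cap\cH$ and $W=w(I)$. Take $S$ from
Lemma~\ref{lem:sample}, and let $S'$ consist of the balls of $I\setminus S$ that
contain a hub. These choices define a tree of calls. The packing $\Sol_j(F)$ is
at least as heavy as the one assembled along this tree.

Consider such a call. Let $Z$ be the union of $Z_0$ and all sets $S,S'$ chosen
in this call and its ancestors. Then $Z\subseteq I^*$ and
\[ |Z|\le h+\Delta(4K+1/D)\le6\Delta K. \]
Every fragment passed to a child is a component of $G[\Omega']-\bigcup Z$ for a
$(j+1)$-cell $\Omega'$. If it is adjacent to fewer than $h$ balls of $Z$, then
those balls define it as a $(j+1)$-region. Call a child without heavy balls
\emph{exceptional} if its fragment is adjacent to at least $h$ balls of $Z$. We
ignore the contribution of exceptional children. By Lemma~\ref{lem:few},
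\eqref{eq:tiny} and \eqref{eq:rho}, their total value is at most
\[ 6d\Delta K\cdot\frac M\rho\,\lp(\Pi)\le\eta\cdot\lp(\Pi). \]

Now take a ball of $I^*$ in $\Pi$ that is not in $S\cup S'$. It avoids all balls
of $S\cup S'$. So it is passed to a child, unless the ball or its fragment was
deleted by Lemma~\ref{lem:split}. By the choice of $S$, property~3 of that lemma
applies. Thus the call loses heavy balls of $I^*$ of expected weight at most
$8\delta W$. It loses light balls of $I^*$ of weight at most
$2\eta\cdot\lp(\Pi)$, including those in exceptional children.

The pieces at one depth of the tree are vertex-disjoint. So their numbers $W$
sum to at most the weight of the heavy balls in $I^*_j(F)$, and their values
$\lp(\Pi)$ sum to at most $\lp_j(F)$. Over all $\Delta$ depths, we lose in
expectation at most a fraction $8\delta\Delta=\eps$ of the heavy weight. We lose
light weight at most $2\eta\Delta\cdot\lp_j(F)$.

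Every heavy ball that is not lost is selected. Every light ball that is not lost
lies in a fragment $F'$ at a leaf, and $F'$ is a $(j+1)$-region defined by a
subset of $I^*$. This also holds when the root has no heavy balls, since $Z_0$
then defines all its fragments. These regions are pairwise disjoint, so
$\sum_{F'}\lp_{j+1}(F')\le\lp_j(F)$. They are chosen independently of the random
packings $\Sol_{j+1}$. Applying the induction hypothesis to each of them and
summing proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $1$-cell is defined by the empty set. Sum Lemma~\ref{lem:induction} over
the $1$-cells. By Lemma~\ref{lem:lp} and the choice of $\eta$, the output has
expected weight at least
\[ (1-\eps)w(I^*)-2\eta\Delta\Lambda\cdot\lp(\cB)\ge(1-2\eps)w(I^*). \]
Together with the loss in Section~\ref{sec:cells}, this is at least $1-5\eps$
times the original optimum. Running the algorithm with $\eps/5$ in place of
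$\eps$ completes the proof.
\end{proof}

\section{The exact algorithm}\label{sec:exact}

It remains to prove the second theorem. Here $\cB$ is again the input family.

\exact*

To avoid the logarithmic factor in Lemma~\ref{lem:sep}, we use the following
result.

\begin{theorem}[Korhonen and Lokshtanov~\cite{KL}]\label{thm:kl}
For every graph $H$ there is a randomized polynomial-time algorithm that, given
a graph with $m$ edges and no induced minor isomorphic to $H$, finds a set of
$\Oh_H(\sqrt m)$ vertices whose removal leaves only components with at most two
thirds of the vertices.
\end{theorem}

The components can be grouped into two sides, each with at most two thirds of
the vertices. Repetition makes the failure probability negligible.

The theorem applies to intersection graphs of connected sets in $G$, with $H$
the graph obtained from $K_h$ by subdividing each edge once~\cite{Lee}. Indeed,
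an induced minor model of $H$ would give pairwise disjoint connected sets $X_i$
and pairwise disjoint connected sets $Y_{ij}$, where $Y_{ij}$ meets exactly
$X_i$ and $X_j$. These yield a $K_h$ minor in $G$.

\begin{lemma}\label{lem:list}
For $k$ larger than a constant, in randomized time $n^{\Oh(\sqrt k)}$ one can
list partitions $(\cX,\cA_1,\cA_2)$ of $\cB$ with the following properties. No
ball of $\cA_1$ meets a ball of $\cA_2$. For every packing $I$ of exactly $k$
balls, some listed partition has $|I\cap\cX|=\Oh(\sqrt k)$ and
$|I\cap\cA_i|\le0.9k$ for $i=1,2$.
\end{lemma}
\begin{proof}
We maintain a distribution $\lambda$ on $\cB$. It is uniform at first, and is
renormalized after each change. For the analysis, consider
$\Phi=\sum_{B\in I}\log\lambda(B)$. Initially $\Phi\ge-k\log n$, and always
$\Phi\le0$.

If some vertex has depth more than $2/k$, halve the weights of the balls
containing it. At most one of them is in $I$, so $\Phi$ grows by at least
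$-k\log(1-1/k)-1>0.4$.

Otherwise take $\lceil nk\lambda(B)\rceil$ copies of each ball $B$. There are at
most $n(k+1)$ copies, and each vertex lies in at most $3n$ of them. By
Lemma~\ref{lem:sparse}, their intersection graph has $\Oh(n^2k)$ edges. So
Theorem~\ref{thm:kl} gives a separator of $\Oh(n\sqrt k)$ copies. Let $\cX$
consist of the balls all of whose copies are in the separator. Assign every
other ball to the side $\cA_1$ or $\cA_2$ that contains its remaining copies.
For some constant $c$ and all large $k$,
\[
\lambda(\cX)\le\frac c{\sqrt k}\qquad\text{and}\qquad
\lambda(\cA_i)\le\frac23\Big(1+\frac1k\Big)+\frac c{\sqrt k}\le0.7.
\]
List this partition. Then branch three ways, doubling the weights on $\cX$, on
$\cA_1$, or on $\cA_2$.

If $|I\cap\cX|>(2c+1)\sqrt k$, then doubling on $\cX$ increases $\Phi$ by at
least $\sqrt k$. If $|I\cap\cA_i|>0.9k$, then doubling on $\cA_i$ increases
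$\Phi$ by at least $(0.9-\log1.7)k$, which is at least $\sqrt k$ for large $k$.
Hence some branch reaches a suitable partition within $\sqrt k\log n$ doublings
and $3k\log n$ halvings. We abandon any branch that exceeds these bounds. The
search tree then has $n^{\Oh(\sqrt k)}$ nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
It suffices to find a heaviest packing of exactly $k$ balls, if there is one.
For bounded $k$ we use exhaustive search. Otherwise we try every partition from
Lemma~\ref{lem:list}, every packing $S\subseteq\cX$ of size $\Oh(\sqrt k)$, and
all $k_1,k_2\le0.9k$ with $k_1+k_2+|S|=k$. For $i=1,2$ we recursively find a
heaviest packing of $k_i$ balls of $\cA_i$ that avoid $\bigcup S$. Each
combination is a packing, and one of them is optimal. The running time satisfies
$T(k)\le n^{\Oh(\sqrt k)}\,T(\lfloor0.9k\rfloor)$, which gives
$T(k)=n^{\Oh(\sqrt k)}$.
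\end{proof}

\end{document}
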